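\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}
\newcommand{\msa}{\ensuremath{\mathit{MS}_{0}^{+}}}
\newcommand{\formula}[1]{\textup{\textsf{#1}}}
\newcommand{\ind}{\formula{Ind}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\rank}{\operatorname{rank}}

\title[Defining complex-representable matroids]{Defining complex-representable matroids in second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
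We prove that one sentence of second-order logic, quantifying only over relations on the ground set, characterises the matroids that are representable over the complex numbers.
The proof uses the recent zero-free half-plane for Dedekind zeta functions.
We also prove that monadic logic, even with arbitrary arithmetic on ranks and cardinalities, defines no class lying between the gammoids and the almost entropic matroids, and does not define the transversal matroids.
\end{abstract}

\maketitle

\section{Introduction}

Whitney's problem of deciding which matroids come from matrices \cite{Whitney} can be read as a request for a missing axiom: one sentence, about the ground set and its independent subsets, that holds precisely for the representable matroids.
For infinite fields, the answers so far have been negative.
V\'{a}mos \cite{Vamos} ruled out a first-order characterisation that also applies to infinite matroids.
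Mayhew, Newman, and Whittle ruled out two monadic second-order languages for finite matroids \cite{MNW14,MNW18}.
The second of these, \mso, does suffice for some smaller classes.
Funk, Mayhew, and Newman \cite{FMN} used it to define the bicircular matroids, and further examples appear in \cite{JMMT}.

In this paper we show that for the complex numbers the missing axiom exists, provided that we may quantify over relations on the ground set, as well as over subsets.
The languages we use are described in Section \ref{logic}.
All matroids are finite.

\begin{theorem}
\label{thm_main}
A single second-order sentence is satisfied by exactly those set-systems that are matroids representable over $\CC$.
\end{theorem}

To our knowledge this is the first such characterisation over any infinite field.
As noted in \cite{MNW18}, a language that can assert the existence of a matrix will characterise representability.
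But a relation on an $n$-element set holds only polynomially many bits, while the entries of a complex representation may be forced to have exponentially large degree or height.
Every complex-representable matroid is also representable over a finite field, but the general bound of Bell, Funk, Kim, and Mayhew \cite{BFKM} on the order of that field is triply exponential.
Moreover, a representation over one finite field does not certify a representation over $\CC$.
The next result deals with both difficulties, and it is the axiom that our sentence expresses.

\begin{theorem}
\label{thm_primes}
There are positive integers $b$ and $k$ with the following property.
Let $M$ be a matroid with $n\geq 2$ elements, and let $\ell=bn^{5}$.
Then $M$ is representable over $\CC$ if and only if, for every $u\in\{1,\ldots,2^{\ell}\}$, there is a prime $p$ such that $u2^{k\ell}<p<(u+1)2^{k\ell}$ and $M$ is representable over $\GF(p)$.
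\end{theorem}

In particular, an $n$-element complex-representable matroid is representable over a prime field of order $2^{O(n^{5})}$.
The strategy of testing complex solvability modulo many small primes is due to Koiran \cite{Koiran}, who assumed the generalised Riemann hypothesis.
In its place we use a zero-free half-plane for all Dedekind zeta functions.
This was obtained in a recent preprint of Liu \cite{Liu}, building on \cite{OpenAI}, and we quote it as Theorem \ref{liu}.
Prime ideal estimates under such a half-plane are developed by Frei, Sofos, and Widmer \cite{FSW}, and applied to decision problems by Baldwin and Sivek \cite{BS}.

It is natural to ask whether relations are really needed, or whether some strengthening of monadic logic would do.
The language of \cite{MNW14} has the rank function and integer arithmetic, but restricts the use of quantifiers.
The language \mso\ has unrestricted quantifiers, but no arithmetic.
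We let \msa\ be the extension of \mso\ by \emph{every} arithmetical relation, computable or not, among ranks and cardinalities.
Our next theorem says that this language cannot even give a sufficient condition for representability that covers the gammoids.

\begin{theorem}
\label{thm_gammoids}
Every \msa\ sentence that holds for all gammoids also holds for some matroid that is not almost entropic.
\end{theorem}

Gammoids are representable over every infinite field.
Representable, multilinear, and secret-sharing matroids are almost entropic, and so are algebraic matroids \cite{Matus}.
Therefore none of these four classes is definable in \msa.
Nor are the gammoids, the almost entropic matroids, or the matroids representable over a given infinite field.
This contains both main theorems of \cite{MNW18}.
(For algebraic matroids and \mso, non-definability already follows from the undecidability theorem in \cite{BY}.)

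Bicircular matroids are the transversal matroids having a presentation in which each element lies in at most two sets.
The theorem of \cite{FMN} does not survive the removal of this bound.

\begin{theorem}
\label{thm_transversal}
The class of transversal matroids is definable in second-order logic with binary relations, but is not definable in \msa.
\end{theorem}

The non-definability results in \cite{MNW18,FMM} come from Myhill--Nerode arguments, in which a bounded amount of information crosses a separation.
Our method is different.
We use matroids having few clonal classes, each very large.
On these, a monadic sentence can be evaluated by a small Boolean circuit of bounded depth, and therefore it cannot compute parity.
The proofs of Theorems \ref{thm_gammoids} and \ref{thm_transversal} do not use Theorem \ref{liu}.

We do not settle second-order definability over $\RR$, or in positive characteristic.
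Propositions \ref{necessary} and \ref{barrier} show that a proof or a disproof of the next conjecture would answer an open question in complexity theory.

\begin{conjecture}
No second-order sentence characterises the matroids representable over $\RR$.
\end{conjecture}

Section \ref{prelims} collects facts about polymatroids, and Section \ref{logic} sets up the logic.
Section \ref{numberfield} finds small prime quotients of the ring of integers in a number field.
In Section \ref{reduce} we replace an arbitrary complex representation by one over a suitable number field, and deduce Theorems \ref{thm_main} and \ref{thm_primes}.
The monadic results are proved in Section \ref{monadic}.

\section{Preliminaries}
\label{prelims}

Our reference for matroids is Oxley \cite{Oxley}.
We write $I+i$ for $I\cup\{i\}$.
The class of gammoids is closed under direct sums, truncation, and induction through bipartite graphs, and it contains the cycle matroids of series-parallel networks.

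A \emph{polymatroid} on a finite set $S$ is a non-decreasing submodular function $f\colon 2^{S}\to\RR$ with $f(\emptyset)=0$.
We write $\sqcap(X,Y)$ for $f(X)+f(Y)-f(X\cup Y)$.
The pair $(X,Y)$ is \emph{modular} if $\sqcap(X,Y)=f(X\cap Y)$.

Let $f$ be an integer-valued polymatroid, and let $c>f(S)$ be an integer.
Take disjoint $c$-element sets $E_{i}$, for $i\in S$, and let $E_{I}=\bigcup_{i\in I}E_{i}$.
We let $M(f,c)$ be the matroid on $E_{S}$ in which $X$ is independent when $|X\cap E_{I}|\leq f(I)$ for all $I\subseteq S$.
This is Helgason's construction \cite{Helgason}, and the rank function is
\begin{equation}
\label{rankformula}
r(X)=\min\{f(I)+|X-E_{I}|\colon I\subseteq S\};
\end{equation}
see \cite[Section 11.1]{Oxley}.
Every permutation that preserves each $E_{i}$ is an automorphism.

\begin{proposition}
\label{natural}
Let $M=M(f,c)$.
\begin{enumerate}[label=\textup{(\roman*)}]
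\item For each $I\subseteq S$, we have $r(E_{I})=f(I)$, and $M|E_{I}$ has no coloops.
\item Suppose that $N$ is a matroid with subsets $N_{i}$ such that $f(I)=r_{N}(\bigcup_{i\in I}N_{i})$ for all $I\subseteq S$.
If $N$ is a gammoid, then so is $M$.
If $N$ is free, then $M$ is transversal.
\end{enumerate}
\end{proposition}

\begin{proof}
As $c-1\geq f(S)$, equation \eqref{rankformula} gives the value $f(I)$ for $E_{I}$, and for $E_{I}$ with any one element removed.
In (ii), Rado's theorem on independent transversals shows that $M$ is induced from $N$ through the bipartite graph that joins all of $E_{i}$ to all of $N_{i}$, for each $i$.
\end{proof}

A polymatroid is \emph{entropic} if there are finite-valued random variables $(\xi_{i})_{i\in S}$ such that $f(I)$ is the entropy of $\xi_{I}=(\xi_{i})_{i\in I}$.
It is \emph{almost entropic} if it is a pointwise limit of positive multiples of entropic polymatroids.
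A matroid is almost entropic when its rank function is.
By grouping variables, we see that if $M(f,c)$ is almost entropic, then so is $f$.
The only other fact we need is the copy lemma of Zhang and Yeung \cite{ZY}.

\begin{lemma}
\label{copy}
Let $f$ be an almost entropic polymatroid on $S$, let $U\subseteq S$, and let $q\in S-U$.
Then $f$ extends to a polymatroid on $S+q'$ in which $\sqcap(q',X)=\sqcap(q,X)$ for all $X\subseteq U$, and $\sqcap(q',S)=\sqcap(q,U)$.
\end{lemma}

\begin{proof}
If $f$ is entropic, let $\xi_{q'}$ have the same conditional distribution as $\xi_{q}$ given $\xi_{U}$, and be conditionally independent of $\xi_{S}$ given $\xi_{U}$.
This extension is bounded by $f(S)+f(q)$.
So in the general case we can extend each approximating polymatroid and pass to a convergent subsequence.
\end{proof}

\section{Second-order logic}
\label{logic}

A \emph{set-system} is a pair $(E,\mathcal{I})$, where $E$ is finite and $\mathcal{I}\subseteq 2^{E}$.
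The language \mso\ has variables for subsets of $E$, and atomic formulas $X\subseteq X'$ and $\ind[X]$, the latter meaning that $X\in\mathcal{I}$.
Formulas are built from these with $\neg$, $\land$, and $\exists$.
There is an \mso\ sentence, \formula{Matroid}, which expresses the independence axioms \cite{MNW18}.

\emph{Second-order logic} also has variables for elements of $E$, and for relations of any fixed arity on $E$.
It has equality, and atomic formulas saying that a tuple of elements lies in a relation.
Variables of each kind may be quantified.
We write $\PH$ for the polynomial hierarchy.
The next result is due to Fagin \cite{Fagin} and Stockmeyer \cite{Stockmeyer}.

\begin{theorem}
\label{fagin}
An isomorphism-invariant property of a finite set equipped with a fixed list of relations can be expressed by a second-order formula not involving $\ind$ if and only if it lies in $\PH$.
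\end{theorem}

Once an $n$-element set has been linearly ordered, a $j$-ary relation on it is a string of $n^{j}$ bits.
Thus for $n\geq 2$, relations of fixed arity can encode integers and matrices of any prescribed polynomial size.

\begin{lemma}
\label{expressible}
For any fixed $b$ and $k$, there is a second-order sentence that is satisfied by a set-system with at least two elements if and only if it is a matroid obeying the condition on primes in Theorem \ref{thm_primes}.
\end{lemma}

\begin{proof}
Fix an arity large enough that, for all $n\geq 2$, a relation can encode an $n\times n$ matrix of non-negative integers less than $2^{(k+1)\ell+1}$.
Let $<$ be a binary relation variable.
Each of the following statements can be checked in polynomial time (for primality, see \cite{AKS}), so each is expressed by a second-order formula.
\begin{itemize}
\item $\formula{Order}[<]$: the relation $<$ is a linear order.
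\item $\formula{Range}[<,U]$: the relation $U$ encodes an integer $u\in\{1,\ldots,2^{\ell}\}$.
\item $\formula{Prime}[<,U,P]$: the relation $P$ encodes a prime $p$ lying between $u2^{k\ell}$ and $(u+1)2^{k\ell}$.
\item $\formula{Columns}[<,P,Z,X]$: the columns indexed by $X$ in the matrix encoded by $Z$ are linearly independent modulo $p$.
\end{itemize}
The sentence we want is
\begin{multline*}
\exists{<}\ \bigl(\formula{Order}[<]\land\forall U\,\bigl(\formula{Range}[<,U]\to
\exists P\,\exists Z\,(\formula{Prime}[<,U,P]\ \land\\
\forall X\,(\ind[X]\leftrightarrow\formula{Columns}[<,P,Z,X]))\bigr)\bigr).
\end{multline*}
Any set-system satisfying it is the matroid of a matrix.
\end{proof}

\subsection*{Monadic logic with arithmetic.}
The language \msa\ is interpreted in matroids.
It is obtained from \mso\ by adding, for every $a\geq 1$ and every set $Q\subseteq\ZZ^{2a}$, an atomic formula saying that
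\[
(r(X_{1}),\ldots,r(X_{a}),|X_{1}|,\ldots,|X_{a}|)\in Q.
\]
In particular, it includes counting monadic second-order logic.

A \emph{Boolean circuit} has negation gates, along with conjunction and disjunction gates of unbounded fan-in.
Its \emph{size} is the number of gates.
We need H\aa stad's lower bound \cite{Hastad}.

\begin{theorem}
\label{hastad}
For each $d$ there is an $\varepsilon>0$ such that, when $n$ is large, any Boolean circuit of depth $d$ computing the parity of $n$ bits has size at least $2^{n^{\varepsilon}}$.
\end{theorem}

The translation of quantifiers into gates goes back to \cite{Ajtai,FSS}.
Applied directly to a set quantifier, it produces one subcircuit for each subset of the ground set, and this is far too many for us.
Symmetry reduces the number.

\begin{lemma}
\label{simulation}
For each \msa\ sentence $\varphi$ there is a constant $d$ with the following property.
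Let $S$ be a non-empty set of size $m$, let $c\geq 2$, and for each $y\in\{0,1\}^{n}$ let $f_{y}$ be an integer-valued polymatroid on $S$ with $f_{y}(S)<c$.
Assume that, for each $I\subseteq S$, the value $f_{y}(I)$ depends on at most two coordinates of $y$.
Then a Boolean circuit with depth at most $d$ and size at most $c^{dm}$ decides, on input $y$, whether $M(f_{y},c)$ satisfies $\varphi$.
\end{lemma}

\begin{proof}
All the matroids $M(f_{y},c)$ have the same ground set.
We prove by induction that for each formula, and each fixed assignment of subsets to its free variables, there is such a circuit with bounded depth and size $c^{O(m)}$.
The constants depend only on the formula.

Containments and cardinalities do not depend on $y$.
By \eqref{rankformula}, the statement $r(X)\geq j$ is a conjunction of $2^{m}$ conditions, each involving at most two coordinates of $y$.
Ranks lie in $\{0,\ldots,c-1\}$.
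So an atomic formula involving $a$ ranks is a disjunction of at most $c^{a}$ terms, each a conjunction of $2a$ such statements or their negations.
This includes $\ind[X]$, which says that $r(X)=|X|$.
The connectives $\neg$ and $\land$ each cost one gate.

Now consider $\exists X\psi$, where $j$ other variables are free.
The $j$ sets assigned to them cut the classes $E_{i}$ into at most $m2^{j}$ cells.
A permutation preserving every cell is an automorphism of every $M(f_{y},c)$, and it fixes the $j$ sets.
Hence the truth of $\psi$ depends only on $y$ and on how many elements $X$ has in each cell.
So $\exists X\psi$ is a disjunction of at most $(c+1)^{m2^{j}}$ instances of $\psi$, and these instances can be chosen independently of $y$.
\end{proof}

\section{The number field case}
\label{numberfield}

Let $K$ be a number field, with ring of integers $\mathcal{O}_{K}$ and Dedekind zeta function $\zeta_{K}$.
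An ideal of prime norm $p$ gives a homomorphism from $\mathcal{O}_{K}$ to $\GF(p)$, and we will use such maps to transport representations.
In this section we show that there are many such ideals of small norm.
We rely on the following case of \cite[Theorem 17.1]{Liu}.

\begin{theorem}
\label{liu}
There is an absolute constant $\theta<1$ such that, for every number field $K$, the function $\zeta_{K}(s)$ has no zero with $\operatorname{Re}s>\theta$.
\end{theorem}

The next result is a standard type of consequence (compare \cite{FSW}).
We give the proof because we need uniformity in the degree.

\begin{proposition}
\label{intervals}
There are positive integers $k$ and $\ell_{0}$ such that the following holds for all integers $\ell\geq\ell_{0}$.
Let $K$ be a number field and let $a$ be a non-zero integer, where $[K:\QQ]$, $\log|\disc K|$, and $\log_{2}|a|$ are all at most $2^{\ell}$.
Then for each $u\in\{1,\ldots,2^{\ell}\}$ there is a prime $p$ such that $u2^{k\ell}<p<(u+1)2^{k\ell}$, and there is a ring homomorphism $\mathcal{O}_{K}[1/a]\to\GF(p)$.
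\end{proposition}

\begin{proof}
We can assume $\theta\geq 1/2$.
Let $\sigma=(1+\theta)/2$, and fix an integer $k\geq 4/(1-\sigma)$, so that $k\geq 16$.
Write $L=2^{\ell}$.
All implied constants in this proof are absolute.

Let $s$ have imaginary part $t$, and assume $\sigma\leq\operatorname{Re}s\leq 2$.
By \cite[Lemmas 5.4 and 5.6]{LO}, the number of non-trivial zeros $\rho$ with $|\operatorname{Im}\rho-t|\leq 1$ is $O(\log|\disc K|+[K:\QQ]\log(|t|+2))$, and the same bound holds for
\[
\frac{\zeta_{K}'}{\zeta_{K}}(s)+\frac{1}{s-1}-\sum_{|\operatorname{Im}\rho-t|\leq 1}\frac{1}{s-\rho}.
\]
Theorem \ref{liu} gives $|s-\rho|\geq\sigma-\theta$ for each $\rho$.
Thus $(\zeta_{K}'/\zeta_{K})(s)=O(L\log(|t|+2))$ whenever $|s-1|\geq 1-\sigma$.

Let $\Lambda$ be the von Mangoldt function on the ideals of $\mathcal{O}_{K}$.
For $x\geq 1$ we have
\[
\Psi(x):=\sum_{N\mathfrak{a}\leq x}\Lambda(\mathfrak{a})(x-N\mathfrak{a})
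=-\frac{1}{2\pi i}\int_{\operatorname{Re}s=2}\frac{\zeta_{K}'}{\zeta_{K}}(s)\frac{x^{s+1}}{s(s+1)}\,ds.
\]
Move the line of integration to $\operatorname{Re}s=\sigma$.
Only the pole at $s=1$ is crossed, and the new integral converges absolutely.
So $\Psi(x)=x^{2}/2+O(Lx^{1+\sigma})$.

Now set $x=uL^{k}$ and $h=L^{k}/2$, so that $h\leq x\leq L^{k+1}$.
The second difference $\Psi(x+2h)-2\Psi(x+h)+\Psi(x)$ equals $h^{2}+O(Lx^{1+\sigma})$.
It is also a sum of the values $\Lambda(\mathfrak{a})$ with $x<N\mathfrak{a}<x+2h$, each having a weight between $0$ and $h$.
Since $Lx^{1+\sigma}/h\leq 2L^{3+k\sigma}\leq 2L^{k-1}$, we obtain
\[
\sum_{x<N\mathfrak{a}<x+2h}\Lambda(\mathfrak{a})\geq \tfrac{1}{2}L^{k}-O(L^{k-1}).
\]
For each prime power $p^{j}$, the ideals of norm $p^{j}$ contribute at most $L\log p$.
So the norms that are not prime contribute at most $L\sqrt{3x}\log(3x)$ in total.
The norms that are prime divisors of $a$ contribute at most $L^{2}\log(3x)$.
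Both quantities are $O(L^{k-1})$.
Therefore, when $\ell$ is large, some ideal has a prime norm $p$ that lies in the interval and does not divide $a$.
Reduction modulo this ideal is the required homomorphism.
\end{proof}

\section{Reducing to the number field case}
\label{reduce}

Let $M$ be a rank-$r$ matroid with $n\geq 2$ elements.
Let $Z$ be an $r\times n$ matrix of variables, with columns indexed by $E(M)$, and let $z$ be one more variable.
We let $\mathcal{F}(M)$ be the system of integer polynomials consisting of $\det Z[X]$, for each dependent $r$-element set $X$, along with
\[
1-z\prod_{B\text{ a basis}}\det Z[B].
\]
Then $M$ is representable over a field if and only if $\mathcal{F}(M)$ has a common zero in that field.

The \emph{norm} of an integer polynomial is the sum of the absolute values of its coefficients.
Set
\begin{gather*}
v=rn+1,\qquad d=n2^{n}+1,\qquad \Delta=(d^{v}+d+1)^{v},\\
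w=1+\max\{(n!)^{2^{n}},d\Delta\},\qquad H=w^{\Delta}.
\end{gather*}
The system $\mathcal{F}(M)$ has $v$ variables, and its members have degree at most $d$ and norm at most $w$.
Note that $d^{v}$, $\Delta$, and $\log H$ are all at most $2^{O(n^{5})}$.

We use two results about polynomials $f_{1},\ldots,f_{s}$ over a field, each with degree at most $d$ (where $d\geq 3$), in at most $v$ variables.
If they have no common zero in the algebraic closure, then $1=\sum g_{i}f_{i}$ for some polynomials $g_{i}$ of degree at most $d^{v}$.
This is Koll\'{a}r's effective Nullstellensatz \cite{Kollar}.
If they have finitely many common zeros there, then they have at most $d^{v}$, by the B\'{e}zout inequality \cite{Heintz}.

\begin{lemma}
\label{specialise}
Let $A$ be $\ZZ$ or $\ZZ[t]$.
Let $\mathcal{F}$ be a finite system of polynomials over $A$ in at most $v$ variables.
Assume that its members, viewed as integer polynomials, have degree at most $d$ and norm at most $w$.
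Then there is a non-zero $\rho\in A$, with degree at most $d\Delta$ and norm at most $H$, having the following property.
If $\pi$ is a homomorphism from $A$ to an algebraically closed field $F$, and $\pi(\rho)\neq 0$, then $\pi(\mathcal{F})$ has a common zero in $F$ if and only if $\mathcal{F}$ has a common zero in the algebraic closure of the fraction field of $A$.
\end{lemma}

\begin{proof}
Let $P$ be the matrix over $A$ whose columns are the coefficient vectors of the products $\mu f$, where $f\in\mathcal{F}$ and $\mu$ is a monomial of degree at most $d^{v}$.
It has at most $\Delta$ rows.
Let $P'$ be obtained by appending the coefficient vector of $1$.
By Koll\'{a}r's theorem, $\mathcal{F}$ has a common zero if and only if $\rank P'>\rank P$.
Likewise, $\pi(\mathcal{F})$ has one if and only if $\rank\pi(P')>\rank\pi(P)$.

If $\rank P'=\rank P$, let $\rho$ be a non-zero minor of $P$ with order $\rank P$.
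When $\pi(\rho)\neq 0$ we have
$\rank\pi(P)\geq\rank P=\rank P'\geq\rank\pi(P')$.
Otherwise, let $\rho$ be a non-zero minor of $P'$ with order $\rank P'$.
When $\pi(\rho)\neq 0$ we have
$\rank\pi(P')\geq\rank P'>\rank P\geq\rank\pi(P)$.
So $\rho$ has the required property in either case.
The entries of $P'$ have degree at most $d$, and the norms of the entries in any column sum to at most $w$.
The bounds on $\rho$ follow by expanding the determinant.
\end{proof}

\begin{proposition}
\label{fewprimes}
If $M$ is not representable over $\CC$, then it is representable over $\GF(p)$ for at most $\log_{2}H$ primes $p$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{specialise} to $\mathcal{F}(M)$, with $A=\ZZ$.
Each such prime divides the non-zero integer $\rho$, and $|\rho|\leq H$.
\end{proof}

\begin{proposition}
\label{smallfield}
If $M$ is representable over $\CC$, then there is a number field $K$ and a non-zero integer $a$ such that $\mathcal{F}(M)$ has a common zero in $\mathcal{O}_{K}[1/a]$, and $[K:\QQ]$, $\log|\disc K|$, and $\log_{2}|a|$ are at most $2^{O(n^{5})}$.
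\end{proposition}

\begin{proof}
Name the variables $z_{1},\ldots,z_{v}$.
We consider them in turn, starting from the system $\mathcal{F}(M)$ and possibly enlarging it.
The current system will always have a complex zero, and will obey the degree bound $d$ and the norm bound $w$.

At step $i$, regard $z_{i}$ as the parameter $t$, and let $\rho_{i}\in\ZZ[t]$ be given by Lemma \ref{specialise}.
Applying the lemma to the evaluation maps $\ZZ[t]\to\CC$, we see that there are two cases.
In the first, every complex zero of the current system satisfies $\rho_{i}(z_{i})=0$, and we change nothing.
In the second, every complex number that is not a root of $\rho_{i}$ is the $i$th coordinate of a zero.
Then we choose such a number $t_{i}$ from $\{0,\ldots,d\Delta\}$, add $z_{i}-t_{i}$ to the system, and redefine $\rho_{i}$ to be $t-t_{i}$.

Every complex zero of the final system satisfies $\rho_{i}(z_{i})=0$ for all $i$.
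So there are finitely many zeros, and hence at most $d^{v}$.
Let $(\xi_{1},\ldots,\xi_{v})$ be one of them, and let $K=\QQ(\xi_{1},\ldots,\xi_{v})$.
Distinct embeddings of $K$ in $\CC$ give distinct zeros, so the degree $D=[K:\QQ]$ is at most $d^{v}$.

Let $a_{i}$ be the leading coefficient of $\rho_{i}$, and let $a=a_{1}\cdots a_{v}$.
Then $\alpha_{i}=a_{i}\xi_{i}$ is an algebraic integer, so $\xi_{i}\in\mathcal{O}_{K}[1/a]$.
Moreover $|a|\leq H^{v}$.
Since $\rho_{i}$ has norm at most $H$, each conjugate of $\alpha_{i}$ has absolute value at most $H$.
The $\QQ$-span of the monomials in $\alpha_{1},\ldots,\alpha_{v}$ with degree at most $j$ grows strictly with $j$ until it equals $K$.
So $K$ has a basis consisting of monomials with degree less than $D$.
The discriminant of this basis is a non-zero integer multiple of $\disc K$.
It is also the square of a $D\times D$ determinant whose entries have absolute value at most $H^{D}$.
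Hence $\log|\disc K|\leq 2D\log D+2D^{2}\log H$.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm_primes}}]
Take $k$ and $\ell_{0}$ from Proposition \ref{intervals}.
Choose $b\geq\ell_{0}$ so large that, for all $n\geq 2$, the number $2^{\ell}=2^{bn^{5}}$ exceeds the bounds in Propositions \ref{fewprimes} and \ref{smallfield}.
If $M$ is representable over $\CC$, then Propositions \ref{smallfield} and \ref{intervals} give, in each of the $2^{\ell}$ intervals, a prime $p$ such that $\mathcal{F}(M)$ has a common zero in $\GF(p)$.
If $M$ is not representable over $\CC$, then Proposition \ref{fewprimes} shows that there are fewer than $2^{\ell}$ such primes altogether.
The intervals are disjoint, so one of them contains none.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm_main}}]
Every matroid with at most one element is representable over $\CC$.
So we use the sentence that asserts \formula{Matroid} when the ground set has at most one element, and otherwise asserts the sentence from Lemma \ref{expressible}, with $b$ and $k$ as in Theorem \ref{thm_primes}.
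\end{proof}

\subsection*{Other fields.}
For a field $F$, let $\mathrm{HN}(F)$ be the problem of deciding whether a finite system of integer polynomials has a common zero in $F$.
When $F$ is $\RR$ or the algebraic closure of a finite field, this problem lies in the counting hierarchy \cite{AGS,Meiburg}, but it is not known to lie in $\PH$.

\begin{proposition}
\label{necessary}
If a second-order sentence characterises the $F$-representable matroids, then $\mathrm{HN}(F)$ is in $\PH$.
If one characterises the matroids that are representable over at least one field, then $\mathrm{HN}(\overline{\GF(p)})$ is in $\PH$ for every prime $p$.
\end{proposition}

\begin{proof}
We use von Staudt's constructions.
In polynomial time, any system can be rewritten using variables $x_{0},\ldots,x_{m}$, where $x_{0}=0$, $x_{1}=1$, and each other equation has the form $x_{i}+x_{j}=x_{k}$ or $x_{i}x_{j}=x_{k}$.
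Consider rank-$3$ matroids on the elements $e_{1}$, $e_{2}$, $e_{3}$, and $p_{ij}$, for $0\leq i,j\leq m$.
Call such a matroid \emph{admissible} if:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\{e_{1},e_{2},p_{00},p_{11}\}$ is a circuit, each $\{e_{1},e_{2},p_{ij}\}$ is a basis, and $e_{3}$ is not a loop;
\item the sets $\{e_{1},e_{2},e_{3}\}$, $\{e_{3},p_{01},p_{10}\}$, $\{e_{1},p_{ij},p_{kj}\}$, $\{e_{2},p_{ij},p_{ik}\}$, and $\{p_{00},p_{11},p_{ii}\}$ all have rank at most two;
\item so does $\{e_{3},p_{ij},p_{k0}\}$ for each equation $x_{i}+x_{j}=x_{k}$, and so does $\{p_{00},p_{1j},p_{ik}\}$ for each equation $x_{i}x_{j}=x_{k}$.
\end{enumerate}
Conditions (i) and (ii) say that a representation is projectively equivalent to one with $e_{1}=(1,0,0)$, $e_{2}=(0,1,0)$, $e_{3}=(1,-1,0)$, and $p_{ij}=(x_{i},x_{j},1)$, where $x_{0}=0$ and $x_{1}=1$.
Condition (iii) then says that the equations hold.
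So the system is solvable in a field if and only if some admissible matroid is representable over that field.
A rank-$3$ matroid can be guessed in polynomial time, as a list of independent sets, and a fixed second-order sentence can be evaluated on this list in $\PH$.
This proves the first statement.
For the second, add the equation $p=0$ to the original system.
\end{proof}

\begin{proposition}
\label{barrier}
If no second-order sentence characterises the $\RR$-representable matroids, then $\PH\neq\mathrm{PSPACE}$.
\end{proposition}

\begin{proof}
Consider $s$ integer polynomials in $m$ variables, with degree at most $\delta$ and coefficients of at most $L$ bits.
They take $(s\delta)^{O(m)}$ sign vectors on $\RR^{m}$, and these can be listed using work space polynomial in $m$, $\log(s\delta)$, and $\log L$; see \cite{KP}.
Apply this to the maximal minors of the $r\times n$ matrix $Z$, whose coefficients can be recomputed in polynomial space when needed.
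An index $j$ into the list has polynomially many bits.
In polynomial space we can decide whether $j$ is a valid index, and whether $X$ is an $r$-element set whose minor is non-zero in the $j$th sign vector.
If $\PH=\mathrm{PSPACE}$, then Theorem \ref{fagin} gives formulas for these statements.
We can then say that \formula{Matroid} holds, and that for some linear order, some $r$, and some valid $j$, these sets $X$ are exactly the bases.
\end{proof}

\section{The monadic case}
\label{monadic}

\subsection*{Gammoids.}
We will encode a connectivity problem in a polymatroid.
Informally, many flats each meet a fixed line in a point that is not an element of the matroid.
The rank function reveals whether two flats share their point only when they are close together, since otherwise their union is spanning.
Passing an unseen point along a chain of flats is the idea behind Kinser's inequalities \cite{Kinser}, which were also used in \cite{MNW14}.
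Here the chains are exponentially long compared with the number of clonal classes.

Fix $k\geq 2$.
Let $\Omega$ be a set of $2k+4$ \emph{letters}, each with a \emph{weight}.
The letters $(i,0)$ and $(i,1)$, for $1\leq i\leq k$, have weight two.
The remaining letters are $o$, $s$, $t$, and $q$, with weights two, one, one, and three respectively.
Write $\|I\|$ for the total weight of $I\subseteq\Omega$.
We say $I$ is \emph{light} if $\|I\|\leq 2k+4$, and otherwise it is \emph{heavy}.
For $x\in\{0,1\}^{k}$, let $[x]=\{(i,x_{i})\colon 1\leq i\leq k\}$.

We view $\{0,1\}^{k}$ as the vertex-set of the cube graph.
Fix two vertices, $x^{s}$ and $x^{t}$, at distance at least two, and let $T$ be a set of vertices containing both.
The \emph{words} are the sets
\[
W_{x}=[x]+o\ \ (x\in T),\qquad W_{s}=[x^{s}]+s,\qquad W_{t}=[x^{t}]+t,\qquad W_{q}=\{q\}.
\]
No word contains another.
Let $G_{T}$ be the graph on the words in which two words are adjacent when their union is light.
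Writing $\delta$ for distance in the cube, we have
\begin{gather*}
\|W_{x}\cup W_{x'}\|=2k+2+2\delta(x,x'),\qquad \|W_{x}\cup W_{s}\|=2k+3+2\delta(x,x^{s}),\\
\|W_{x}\cup W_{q}\|=2k+5,\qquad \|W_{s}\cup W_{q}\|=2k+4,\qquad \|W_{s}\cup W_{t}\|\geq 2k+6,
\end{gather*}
and similarly with $t$ in place of $s$.
So $G_{T}$ is a copy of the subgraph of the cube induced by $T$, together with the path $W_{x^{s}},W_{s},W_{q},W_{t},W_{x^{t}}$.
We call $W_{q}W_{t}$ the \emph{special edge}.
Any cycle through it has length at least six.
As $G_{T}$ has no triangles, a light set contains at most two words.

Let $\nu(I)$ be the number of words contained in $I$.
When $I$ is light, let $\eta(I)=1$ if $I$ contains two words other than the pair $\{W_{q},W_{t}\}$, and otherwise let $\eta(I)=0$.
Set $\kappa=2^{k}+5$ and $R=(2k+4)\kappa+2$.
Let $S=\Omega+p$, where $p$ is a new symbol.
We define $f_{T}\colon 2^{S}\to\ZZ$ by setting, for $I\subseteq\Omega$,
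\begin{align*}
f_{T}(I)&=\kappa\|I\|-\eta(I),& f_{T}(I+p)&=\kappa\|I\|+2-\nu(I)&&\text{if $I$ is light},\\
f_{T}(I)&=R,& f_{T}(I+p)&=R&&\text{if $I$ is heavy}.
\end{align*}

\begin{lemma}
\label{yes}
The function $f_{T}$ is a polymatroid.
If no path of the cube joins $x^{s}$ to $x^{t}$ inside $T$, then $M(f_{T},R+1)$ is a gammoid.
\end{lemma}

\begin{proof}
Let $\chi$ be any colouring of the words with two colours.
For each colour, build a graph as follows.
Start with two vertices joined by an edge labelled $p$.
For each word $W$ of that colour, add a new path between the two vertices, with its edges labelled bijectively by the letters in $W$.
Take the direct sum of the two cycle matroids.
There are at most $\kappa-2$ words, so we can add labelled coloops until each letter $\lambda$ labels exactly $\kappa\|\lambda\|$ elements.
Both graphs are series-parallel, so the result is a gammoid.

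Suppose $I\subseteq\Omega$ contains $\nu_{1}$ words of the first colour and $\nu_{2}$ of the second.
The elements with labels in $I$ have rank
\[
\kappa\|I\|-\max\{0,\nu_{1}-1\}-\max\{0,\nu_{2}-1\},
\]
and those with labels in $I+p$ have rank $\kappa\|I\|+2-\nu(I)$.
When $I$ is light, both numbers are at most $R$.
When $I$ is heavy, both are at least $(2k+5)\kappa-(\kappa-2)=R$.
Truncate the gammoid to rank $R$, and let $f^{\chi}(J)$ be the rank of the elements with labels in $J\subseteq S$.
Then $f^{\chi}$ is a polymatroid, and $M(f^{\chi},R+1)$ is a gammoid by Proposition \ref{natural}.

Say that $\chi$ \emph{respects} an edge of $G_{T}$ if the edge is special and its ends have different colours, or it is not special and its ends have the same colour.
Our formulas show that $f^{\chi}(J)=f_{T}(J)$ unless $J$ is a light subset of $\Omega$ containing both ends of an edge that $\chi$ does not respect.
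Each light set contains the ends of at most one edge.

Let $F$ be a set of edges that contains no cycle through the special edge.
Then some colouring respects every edge in $F$: delete the special edge from $F$, and give the first colour to precisely the words in the component of $W_{q}$.
This applies to every set of at most four edges.
So on any four subsets of $S$, the function $f_{T}$ agrees with some $f^{\chi}$.
Each instance of a polymatroid axiom involves at most four sets, so $f_{T}$ is a polymatroid.
If $x^{s}$ and $x^{t}$ are not joined inside $T$, then we can let $F$ contain every edge of $G_{T}$, and so $f_{T}=f^{\chi}$ for some $\chi$.
\end{proof}

\begin{lemma}
\label{no}
If a path of the cube joins $x^{s}$ to $x^{t}$ inside $T$, then $f_{T}$ is not almost entropic.
\end{lemma}

\begin{proof}
Assume otherwise, and write $f$ for $f_{T}$.
Direct calculation gives
\[
\sqcap(q,p)=\sqcap(q,W_{s})=\sqcap(q,W_{s}+p)=1.
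\]
Extend $f$ by $q'$, using Lemma \ref{copy} with $U=W_{s}+p$.
Then $\sqcap(q',S)=1$.
Let $\mathcal{D}$ be the family of sets $X\subseteq S$ with $\sqcap(q',X)=1$.
Submodularity implies that $\sqcap(q',X)$ is non-decreasing in $X$, so $\mathcal{D}$ is closed under taking supersets in $S$.
It contains $\{p\}$ and $W_{s}$, but not the empty set.

Let $(X,Y)$ be a modular pair of sets in $\mathcal{D}$.
Then
\begin{align*}
f((X\cap Y)+q')&\leq f(X+q')+f(Y+q')-f((X\cup Y)+q')\\
&=f(X\cap Y)+f(q')-1,
\end{align*}
so $X\cap Y$ is in $\mathcal{D}$.

Now let $WW'$ be a non-special edge of $G_{T}$, where $W\in\mathcal{D}$.
Both $X=W\cup W'$ and $Y=W'+p$ are in $\mathcal{D}$, and $X\cap Y=W'$.
These two sets form a modular pair, because
\[
f(X)+f(Y)=(\kappa\|X\|-1)+(\kappa\|W'\|+1)=f(X+p)+f(W').
\]
Hence $W'\in\mathcal{D}$.
By hypothesis, both $W_{q}$ and $W_{t}$ can be reached from $W_{s}$ along non-special edges, so both are in $\mathcal{D}$.
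But they are disjoint, and $f(W_{q}\cup W_{t})=f(W_{q})+f(W_{t})$.
So they too form a modular pair, and we have the contradiction that $\emptyset\in\mathcal{D}$.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm_gammoids}}]
Assume that $\varphi$ holds for all gammoids, and only for almost entropic matroids.
We will use $\varphi$ to compute the parity of $y\in\{0,1\}^{n}$.

Let $H_{y}$ be the graph with vertices $(i,\epsilon)$, for $0\leq i\leq n$ and $\epsilon\in\{0,1\}$, in which $(i-1,\epsilon)$ is joined to $(i,\epsilon+y_{i}\bmod 2)$.
A path joins $(0,0)$ to $(n,1)$ if and only if $\sum y_{i}$ is odd.
Let $A$ and $B$ be the sets of vertices with $i$ even and $i$ odd, respectively.
Choose $j=O(\log n)$ so that we can identify the vertices with distinct strings in $\{0,1\}^{j}$, each having an even number of ones.
Any two such strings are at distance at least two.

Let $k=2j+2$.
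To each $a\in A$ assign the subcube $\{a\}\times\{0,1\}^{j}\times\{00\}$, and to each $b\in B$ assign the subcube $\{0,1\}^{j}\times\{b\}\times\{11\}$.
Any two of these subcubes are at distance at least two.
Let $T(y)$ be their union, together with the vertex $(a,b,01)$ for each edge $ab$ of $H_{y}$.
The only neighbours of $(a,b,01)$ in $T(y)$ are $(a,b,00)$ and $(a,b,11)$.
Fix $x^{s}$ in the subcube of $(0,0)$ and $x^{t}$ in the subcube of $(n,1)$.
Then these two vertices are joined inside $T(y)$ if and only if $\sum y_{i}$ is odd.
Lemmas \ref{yes} and \ref{no} now show that $M(f_{T(y)},R+1)$ satisfies $\varphi$ if and only if $\sum y_{i}$ is even.

Whether a given vertex lies in $T(y)$ depends on at most one coordinate of $y$.
A light set contains $[x]+o$ for at most two vertices $x$ of the whole cube.
So each value of $f_{T(y)}$ depends on at most two coordinates of $y$.
We have $|S|=O(\log n)$ and $R=n^{O(1)}$.
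Lemma \ref{simulation} therefore gives Boolean circuits for parity with bounded depth and size $2^{O(\log^{2}n)}$.
This contradicts Theorem \ref{hastad}.
\end{proof}

\subsection*{Transversal matroids.}
Let $S$ be a set of size $m\geq 3$.
By M\"{o}bius inversion, any function $f$ on $2^{S}$ with $f(\emptyset)=0$ has a unique expression
\begin{equation}
\label{mobius}
f(I)=\sum_{J\cap I\neq\emptyset}\beta(J),
\end{equation}
where $J$ ranges over non-empty subsets of $S$.
The coefficients are
\[
\beta(J)=\sum_{L\subseteq J}(-1)^{|J-L|+1}f(S-L).
\]
The next result is a case of the characterisation of transversal matroids by Mason and Ingleton \cite{Ingleton}.

\begin{proposition}
\label{coverage}
Let $f$ be an integer-valued polymatroid on $S$, and let $c>f(S)$.
Then $M(f,c)$ is transversal if and only if $\beta(J)\geq 0$ for every non-empty $J\subseteq S$.
\end{proposition}

\begin{proof}
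If the coefficients are non-negative, take a free matroid with $\beta(J)$ elements of type $J$, for each $J$.
Let $N_{i}$ consist of the elements whose type contains $i$, and apply Proposition \ref{natural}(ii).

Conversely, fix a presentation of $M(f,c)$, and let $\gamma(Y)$ be the number of its sets that meet $Y$.
By the defect form of Hall's theorem, $r(X)$ is the minimum of $\gamma(Y)+|X-Y|$ over all $Y\subseteq X$.
If $Y$ attains the minimum, then each element of $X-Y$ is a coloop of the restriction to $X$.
So Proposition \ref{natural}(i) gives $f(I)=\gamma(E_{I})$ for all $I$.
By the uniqueness of \eqref{mobius}, the coefficient $\beta(J)$ is the number of sets in the presentation that meet precisely those classes $E_{i}$ with $i\in J$.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm_transversal}}]
A transversal matroid has a presentation with at most $|E|$ sets, and we can index these by elements of $E$.
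So a set-system is a transversal matroid if and only if there is a binary relation $P$ such that, for every $X$, the formula $\ind[X]$ holds exactly when $P$ contains an injective function with domain $X$.
This is a second-order sentence using only sets and binary relations.

Now assume that an \msa\ sentence defines the transversal matroids.
Let $n=2^{m-1}$, and index the coordinates of $y\in\{0,1\}^{n}$ by the subsets of $S$ with odd cardinality.
Set $y_{I}=0$ when $|I|$ is even.
Fix $\tau\in\{0,\ldots,n\}$.
Let $g$ be the function whose coefficients in \eqref{mobius} are $-\tau$ for $J=S$, and $2n$ for all other $J$.
Define $f_{y}(I)=g(I)+y_{I}$.
The coefficients of $f_{y}$ satisfy
\[
\beta(S)=\sum_{I}y_{I}-\tau\geq -n,\qquad\text{and}\qquad \beta(J)\geq n\ \text{ for }J\neq S.
\]
For elements $i,j\notin I$, which may be equal, the quantity
\[
f_{y}(I+i)+f_{y}(I+j)-f_{y}(I+i+j)-f_{y}(I)
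\]
is the sum of $\beta(J)$ over the sets $J$ that contain $\{i,j\}$ and avoid $I$.
This sum includes $\beta(\{i,j\})\geq n$, and its only possible negative term is $\beta(S)$.
So it is non-negative, and $f_{y}$ is a polymatroid.
Moreover $f_{y}(S)<4^{m}$.

By Proposition \ref{coverage}, the matroid $M(f_{y},4^{m})$ is transversal if and only if $\sum y_{I}\geq\tau$.
Each value of $f_{y}$ depends on at most one coordinate of $y$.
Lemma \ref{simulation} thus gives, for each $\tau$, a Boolean circuit that tests this inequality, with bounded depth and size $2^{O(m^{2})}=2^{O(\log^{2}n)}$.
The sum is odd if and only if, for some odd $\tau$, it is at least $\tau$ but not at least $\tau+1$.
So parity has Boolean circuits of bounded depth and size $2^{O(\log^{2}n)}$, contrary to Theorem \ref{hastad}.
\end{proof}

\end{document}
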